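\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Lo}{\mathbb{L}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\unskip\nobreak\hskip8pt\vrule width4pt height6pt depth1.5pt}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{A short proof of a theorem on Kaehler\\ submanifolds of hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
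Chion and Dajczer (\cite{CD}) proved that a Kaehler submanifold $M^{2n}$
of $\Hy^{2n+p}$, $p\leq n-1$, whose holomorphic sectional curvature is
positive on a tangent subspace of complex dimension $p$, is part of an
extrinsic product of a hyperbolic plane and $n-1$ round two-spheres.
We give a short self-contained proof. A single symmetry of the Gauss
equation shows that the shape operators commute with each other and with
the complex structure. The second fundamental form is then parallel, and
the product is obtained by parallel transport from one point.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
53B25, 53C40, 53C42.}

Few Kaehler manifolds $(M^{2n},J)$, $n\geq 2$, admit an isometric
immersion with low codimension into a sphere. After the work of Ryan
\cite{Ry} on hypersurfaces, Florit, Hui and Zheng \cite{FHZ} showed that
the only Kaehler submanifolds of $\Sp^{2n+p}$ with $p\leq n-1$ are the open
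parts of products of $n$ round two-spheres in $\Sp^{3n-1}$.

Hyperbolic space has many more, because every Euclidean Kaehler
submanifold can be placed in a horosphere. Dajczer and Vlachos \cite{DV}
found restrictions on their holomorphic sectional curvature for
$p\leq n-2$. Then Chion and Dajczer \cite{CD} showed that a positivity
condition at one point singles out the following family. Throughout,
manifolds are connected and $\Hy^k$ is the hyperbolic space of curvature
$-1$, seen as a sheet of the quadric $\<y,y\>=-1$ in the Lorentzian space
$\Lo^{k+1}$.

\begin{example}\label{example}{\em
Take numbers $c_1<0<c_2,\ldots,c_n$ with $1/c_1+\cdots+1/c_n=-1$ and an
orthogonal splitting $\Lo^{3n}=\Lo^3\oplus\R^3\oplus\cdots\oplus\R^3$.
The points $(y_1,\ldots,y_n)\in\Hy^{3n-1}$ such that $\<y_j,y_j\>=1/c_j$
for every $j$ form the Kaehler submanifold
$$
\Hy^2_{c_1}\times\Sp^2_{c_2}\times\cdots\times\Sp^2_{c_n}\subset\Hy^{3n-1}.
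$$
}\end{example}

Our purpose is to give a simpler proof of the main result of \cite{CD},
which reads as follows.

\begin{theorem}\label{main}
Let $M^{2n}$ be a Kaehler manifold and $f\colon M^{2n}\to\Hy^{2n+p}$ an
isometric immersion with $p\leq n-1$. Suppose that some tangent space
$T_{x_0}M$ contains a $J$-invariant subspace $V^{2m}$, $m\geq p$, on which
the holomorphic sectional curvature $K(S,JS)$ is positive. Then $p=n-1$,
and $f(M)$ is open in one of the products of Example \ref{example}.
\end{theorem}

The proof in \cite{CD} studies a flat bilinear form with values in a space
of split signature. It requires nullity estimates, a separate analysis of
the degenerate case and an inductive diagonalization, whose Riemannian
model is Lemma $7$ in \cite{FHZ}. The product is then obtained on an open
set from smooth principal normals, the de Rham theorem and a decomposition
theorem for immersions of products. The later work of Al\'ias, Chion and
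Dajczer \cite{ACD} on the conformal case relies on the same results.

None of these steps is needed here. Let $\a$ be the second fundamental
form in Lorentzian space. We first find one vector $X$ of type $(1,0)$
for which $\a(X,\cdot)$ maps the vectors of type $(0,1)$ isomorphically
onto the complexified normal space. This is the only use of the curvature
assumption, and it is made only at $x_0$. The main point is that, given
such a vector, a one-line computation shows that all shape operators
commute with $J$ and with each other. The Codazzi equation then makes $\a$
parallel, which yields at once the product structure and its validity on
all of $M^{2n}$.

Several ingredients are borrowed, although we prove all that we use beyond
the fundamental equations of a submanifold. The splitting of $\a$ into
complex types is used in \cite{FHZ}, and the passage to Lorentzian space in
\cite{CD}. The fact \eqref{moore} on regular elements is due to Moore
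\cite{Mo2}, and it was applied to Kaehler submanifolds of hyperbolic space
in \cite{DV} and \cite{CD}. Producing commuting operators from an
invertible regular element is an idea from Moore's treatment \cite{Mo1} of
Cartan's exteriorly orthogonal forms. That a $J$-invariant second
fundamental form is parallel was observed by Ferus \cite{Fe}, and
recovering a parallel submanifold by integration along curves goes back to
Str\"ubing \cite{St}.

\section{Two algebraic results}

\subsection{The setting}

Let $T$ be a Euclidean vector space of dimension $2n$ with an orthogonal
complex structure $J$. Let $N$ be a real vector space of dimension
$p+1\leq n$ with a nondegenerate inner product, and let
$\a\colon T\times T\to N$ be a symmetric bilinear form. For $\xi\in N$ the
symmetric operator $A_\xi$ is given by $\<A_\xi S,S'\>=\<\a(S,S'),\xi\>$.

All these objects, the inner products included, are extended complex
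multilinearly to $T^c=T\otimes\C$ and $N^c=N\otimes\C$. We write
$T^c=T'\oplus T''$, where $T'=\{S-iJS\colon S\in T\}$ and $T''$ is its
conjugate. Then $\<T',T'\>=0$, and $\<Z,\bar Z\>>0$ for $0\neq Z\in T'$.
Note that $\a(Z,\bar Z)$ is a real vector.

We make two assumptions in this section. The first is that
\be\label{umbilic}
A_w=-I\;\;\mbox{for some}\;\;w\in N.
\ee
The second is that
\be\label{swap}
A_{\a(X,U)}Y=A_{\a(Y,U)}X\;\;\mbox{for all}\;\;X,Y\in T'
\;\;\mbox{and}\;\;U\in T^c.
\ee
Taking the inner product with $U'\in T^c$, the latter becomes
\be\label{flat}
\<\a(X,U),\a(Y,U')\>=\<\a(Y,U),\a(X,U')\>.
\ee
For $X\in T'$ we denote by $B_X\colon T''\to N^c$ the linear map
$B_XU=\a(X,U)$.

\subsection{An invertible regular element}

\begin{proposition}\label{regular}
Let $P\subset T'$ be a complex subspace with $\dim_\C P\geq p$ such that
$\<\a(Z,\bar Z),\a(Z,\bar Z)\>\neq 0$ whenever $0\neq Z\in P$. Then
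$p=n-1$ and $B_X$ is an isomorphism for some $X\in T'$.
\end{proposition}

\proof Choose $X\in T'$ such that $B_X$ has the largest possible rank,
and set $L=B_X(T'')$. We first recall why
\be\label{moore}
\a(Z,U)\in L\cap L^\perp\;\;\mbox{for all}\;\;Z\in T'
\;\;\mbox{and}\;\;U\in\ker B_X.
\ee
That $\a(Z,U)\in L^\perp$ is immediate from \eqref{flat}. Let
$B_XU_1,\ldots,B_XU_r$ be a basis of $L$. If $\a(Z,U)\notin L$, then for
small $t\neq 0$ the vectors $B_{X+tZ}U_1,\ldots,B_{X+tZ}U_r$ and
$\a(Z,U)=t^{-1}B_{X+tZ}U$ are linearly independent, against the choice
of $X$.

Since $\dim T''=n\geq p+1=\dim N^c$, it is enough to prove that $B_X$ is
injective. Suppose that $B_X\bar Y=0$ with $0\neq Y\in T'$. The real vector
$v=\a(Y,\bar Y)$ is nonzero by \eqref{umbilic}. It lies in $L\cap L^\perp$
by \eqref{moore}, so $\<v,v\>=0$ and therefore $Y\notin P$. As this applies
to every nonzero vector of the kernel, $B_X$ is injective on $\bar P$.
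Hence in the chain
$$
B_X(\bar P)\subset L\subset v^\perp
$$
the first space has dimension at least $p$ and the last has dimension $p$,
so the three coincide. Thus $L^\perp=\C v$, and $v=\a(X,\bar Z)$ for some
$0\neq Z\in P$.

For any $W\in T'$ we have $\a(W,\bar Y)\in\C v$ by \eqref{moore}, and by
conjugation also $\a(Y,\bar W)\in\C v$. Using \eqref{flat} twice we obtain
\begin{align*}
\<\a(Z,\bar Z),\a(X,\bar W)\>&=\<\a(X,\bar Z),\a(Z,\bar W)\>
=\<\a(Y,\bar Y),\a(Z,\bar W)\>\\
&=\<\a(Z,\bar Y),\a(Y,\bar W)\>=0.
\end{align*}
Therefore $\a(Z,\bar Z)\in L^\perp=\C v$. Since $\<v,v\>=0$, this
contradicts the assumption on $P$.\qed

\subsection{The diagonal form}

\begin{proposition}\label{diagonal}
Suppose that $p=n-1$ and that $B_X$ is an isomorphism for some $X\in T'$.
Then $\a(T',T')=0=\a(T'',T'')$. Moreover, there are an orthogonal splitting
$T=E_1\oplus\cdots\oplus E_n$ into $J$-invariant planes and an orthogonal
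basis $\eta_1,\ldots,\eta_n$ of $N$ such that
\be\label{model}
\a(S,S')=\<S,S'\>\eta_j\;\;\mbox{for all}\;\;S\in E_j
\;\;\mbox{and}\;\;S'\in T.
\ee
\end{proposition}

\proof Take $U\in T''$ with $\a(X,U)=-w$. By \eqref{umbilic} and
\eqref{swap},
$$
A_{\a(Y,U)}X=Y\;\;\mbox{for all}\;\;Y\in T'.
$$
Hence the map $Y\in T'\mapsto\a(Y,U)\in N^c$ is injective, and so it is
onto. Given $\xi,\zeta\in N^c$, write $\xi=\a(Y,U)$ and $\zeta=\a(Z,U)$
with $Y,Z\in T'$. Then $A_\xi X=Y$ and $A_\zeta X=Z$, and \eqref{swap}
gives
$$
A_\xi A_\zeta X=A_{\a(Y,U)}Z=A_{\a(Z,U)}Y=A_\zeta A_\xi X.
$$
We have shown that $A_\xi X\in T'$ and $[A_\xi,A_\zeta]X=0$ whenever $B_X$
is an isomorphism. Such vectors $X$ form a nonempty open subset of $T'$, so
both relations hold for all $X\in T'$. The first one yields $\a(T',T')=0$
and, by conjugation, $\a(T'',T'')=0$. Together they say that the symmetric
operators $A_\xi$, $\xi\in N$, commute with $J$ and with each other.

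Split the common eigenspaces of these operators into mutually orthogonal
$J$-invariant planes $E_1,\ldots,E_n$. The eigenvalue of $A_\xi$ on $E_j$
is linear in $\xi$, hence equal to $\<\xi,\eta_j\>$ for some $\eta_j\in N$.
This is \eqref{model}. Since $B_X$ is onto, the $n$ vectors $\eta_j$ span
$N$ and thus form a basis. Finally, let $Z_j=S_j-iJS_j$ where $S_j\in E_j$
is a unit vector. For $j\neq k$, we have from \eqref{flat} and
\eqref{model} that
$$
4\<\eta_j,\eta_k\>=\<\a(Z_j,\bar Z_j),\a(Z_k,\bar Z_k)\>
=\<\a(Z_k,\bar Z_j),\a(Z_j,\bar Z_k)\>=0,
$$
so the basis is orthogonal.\qed

\section{The proof}

Let $f\colon M^{2n}\to\Hy^{2n+p}$, $p\leq n-1$, be an isometric immersion
of a Kaehler manifold, and let $g$ denote $f$ seen as a map into
$\Lo^{2n+p+1}$. From now on $\a$ is the second fundamental form of $g$.
At each $x\in M^{2n}$ we take $T=T_xM$ and $N=N_gM(x)$, which is a
Lorentzian space of dimension $p+1$.

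The two assumptions of Section 1 are satisfied. The position vector is
normal and $A_g=-I$, which is \eqref{umbilic}. The Kaehler identity
$R(JX,JY)=R(X,Y)$ gives $R(X,Y)=0$ for $X,Y\in T'$. Hence \eqref{swap}
follows from the Gauss equation
$$
R(X,Y)U=A_{\a(Y,U)}X-A_{\a(X,U)}Y.
$$

\begin{lemma}\label{product}
Suppose that $p=n-1$ and that at one point $x_0\in M^{2n}$ some $B_X$ is
an isomorphism. Then $f(M)$ is open in one of the products of
Example \ref{example}.
\end{lemma}

\proof Let $\Omega\subset M^{2n}$ be the open set of points where some
$B_X$ is an isomorphism. By Proposition \ref{diagonal}, on $\Omega$ the form
$\a$ vanishes on any two vectors of the same type. The subbundles $T'$ and
$T''$ are parallel, so the same is true of $\nabla^\perp_U\a$ for every
$U\in T^c$. Now $\nabla^\perp\a$ is symmetric in its three arguments by the
Codazzi equation, and among three vectors of $T'\cup T''$ two have the same
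type. Therefore $\nabla^\perp\a=0$ on $\Omega$.

Let $\gamma\colon[0,1]\to M^{2n}$ be any smooth curve starting at $x_0$.
If $\gamma([0,t))\subset\Omega$, then the components of $\a$ and $J$ in
parallel tangent and normal frames along $\gamma$ are constant on $[0,t)$,
hence on $[0,t]$, and so $\gamma(t)\in\Omega$. Thus $\gamma$ never leaves
the open set $\Omega$, and $\a$ is parallel along all of $\gamma$.

Fix planes $E_j$ and vectors $\eta_j$ at $x_0$ as in
Proposition \ref{diagonal}, and set $c_j=\<\eta_j,\eta_j\>$. Since the
$\eta_j$ form an orthogonal basis of a Lorentzian space, we may assume that
$c_1<0<c_2,\ldots,c_n$. The subspaces $W_j=g_*E_j\oplus\R\eta_j$ give an
orthogonal splitting
$$
\Lo^{3n}=W_1\oplus\cdots\oplus W_n=\Lo^3\oplus\R^3\oplus\cdots\oplus\R^3
$$
that does not depend on $\gamma$.

Parallel transport along $\gamma$ produces planes $E_j(t)$ and normal
vectors $\eta_j(t)$ for which \eqref{model} still holds. In particular
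$A_{\eta_j}=c_j\pi_j$, where $\pi_j$ is the orthogonal projection onto
$E_j(t)$. If $S(t)\in E_j(t)$ is parallel, the Gauss and Weingarten
formulas read
$$
(g_*S)'=\<S,\gamma'\>\eta_j\;\;\mbox{and}\;\;
\eta_j'=-c_j\,g_*\pi_j\gamma'.
$$
So the subspace $g_*E_j(t)\oplus\R\eta_j(t)$ contains the derivatives of
the vectors of a smooth basis. Hence it is constant and equal to $W_j$.

From $A_g=-I$ and \eqref{model} we have $\<g(\gamma(t)),\eta_j(t)\>=-1$,
that is,
$$
g(\gamma(t))=-\sum_{j=1}^n\eta_j(t)/c_j.
$$
Since $\eta_j(t)\in W_j$ and every point of $M^{2n}$ is reached by some
$\gamma$, the $W_j$-component $g_j$ of $g$ satisfies $\<g_j,g_j\>=1/c_j$ on
all of $M^{2n}$. Adding these equations gives $1/c_1+\cdots+1/c_n=-1$.
Thus $f$ immerses $M^{2n}$ into a product as in Example \ref{example}, and
the image is open because the dimensions agree.\qed
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{main}:}
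At $x_0$, the subspace $P=\{S-iJS\colon S\in V^{2m}\}$ of $T'$ has complex
dimension $m\geq p$. Let $Z=S-iJS\in P$ with $\|S\|=1$, so that
$\a(Z,\bar Z)=\a(S,S)+\a(JS,JS)$. The vectors
$$
a=\a(S,S)-\a(JS,JS)\;\;\mbox{and}\;\;b=2\a(S,JS)
$$
are orthogonal to the time-like vector $g(x_0)$, hence $\<a,a\>\geq 0$ and
$\<b,b\>\geq 0$. The Gauss equation now gives
\be\label{positive}
\<\a(Z,\bar Z),\a(Z,\bar Z)\>=4K(S,JS)+\<a,a\>+\<b,b\>>0.
\ee
By Proposition \ref{regular} we have $p=n-1$ and some $B_X$ is an
isomorphism at $x_0$. Then Lemma \ref{product} completes the proof.\qed

\begin{remark}{\em
The signature of $N$ plays no role in Section 1, and the argument also
proves two related theorems. For a Kaehler submanifold of the unit sphere
$\Sp^{2n+p}\subset\R^{2n+p+1}$ with $p\leq n-1$, the space $N$ is Euclidean
and Proposition \ref{regular} applies to $P=T'$ with no curvature
assumption. All the $c_j$ are then positive and $\sum_j1/c_j=1$, which is
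the theorem of \cite{FHZ} quoted in the introduction. For an isometric
immersion $g$ into the light cone of $\Lo^{2n+p+1}$, under the assumptions
on $p$ and $V^{2m}$ in Theorem \ref{main}, the inequality \eqref{positive}
remains valid because the inner product is semidefinite on $g^\perp$. One
obtains a product with $\sum_j1/c_j=0$, which is the light cone form of
Theorem $3$ in \cite{ACD}.
}\end{remark}

\end{document}
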